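\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\stm}[1]{\par\vspace{3mm}\noindent{\bf #1.}\ }
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\Large\bf Bead Sliding, Arrow Diagrams and Finite Type Invariants of Virtual Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}

{\em This paper shows that the rational finite type invariants of Goussarov, Polyak and Viro do not distinguish virtual knots. Every one of them is constant on the classical knots, and on classical links it is a polynomial in the linking numbers.}

\section{Introduction}

A {\em virtual link} is a Gauss diagram taken up to the Reidemeister moves \cite{VKT,GPV}. A Gauss diagram consists of an ordered family of oriented circles and finitely many signed arrows with ends on them. A planar link diagram gives a Gauss diagram, with an arrow from the overpass to the underpass at each crossing. The virtual links that arise in this way are called {\em classical}. Distinct classical knots remain distinct as virtual knots \cite{GPV}.

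An invariant $v$ of virtual links, with values in an abelian group, is of {\em finite type}, of degree at most $n$, if
$$\sum_{Y\subset X}(-1)^{|Y|}\,v(L-Y)=0$$
for every Gauss diagram $L$ and every set $X$ of $n+1$ of its arrows. Here $L-Y$ is the result of erasing the arrows in $Y$.

This definition is due to Goussarov, Polyak and Viro. On classical knots such an invariant is a Vassiliev invariant. In Section 3 of \cite{GPV} they raised the problem of whether these invariants distinguish all virtual knots, and observed that a positive answer would prove that Vassiliev invariants distinguish classical knots. We shall show that, for integer or rational invariants, the answer is no.

\stm{Theorem}{\em Let $v$ be a finite type invariant of virtual links with values in a torsion-free abelian group. If two classical links have the same number of components and the same pairwise linking numbers, then $v$ takes the same value on them. In particular, $v$ takes the same value on every classical knot as on the unknot.}
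\vspace{3mm}

Our method is a calculation with arrow diagrams, which we describe using the beads and curls of Kauffman and Radford \cite{KR}. An {\em oriented quantum algebra} has a Yang--Baxter element and two automorphisms $U$ and $D$. Each crossing of a link is flattened and receives a pair of beads from the Yang--Baxter element. The beads then slide along the flat diagram, and the automorphisms record how they turn. The composite $UD$ is conjugation by a flat curl.

A Gauss diagram does not see flat curls. Thus virtual links behave like an oriented quantum algebra whose curl is trivial. We compute the curl in a universal algebra made of arrow diagrams, and we deduce that the two ends of an arrow may pass through each other. One end of an arrow can then be slid all the way around a closed diagram. For a classical link this slide removes everything except the linking numbers.

\stm{Remark}The Theorem concerns closed components and torsion-free values. It makes no assertion about long virtual knots. For links the hypothesis on torsion cannot be dropped. For knots we do not know whether it can, so we leave open the version of the problem in which all abelian groups are allowed. Section 6 says what we can prove about that version.

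\stm{Remark}It was found in \cite{GPV} that closed virtual knots have no invariants of degree $1$ or $2$, and that the invariant of degree $3$ vanishes on classical knots. Chrisman \cite{CH} showed that the coefficients of Kauffman's extension of the Jones polynomial are not of finite type in the above sense. Ito and Sakurai \cite{IS} constructed knots whose invariants agree up to a degree given in advance. The closest result to ours is that {\em welded} knots have no nonconstant finite type invariants \cite{BD,MY}. There the spaces of diagrams themselves vanish. For virtual knots they do not: the numbers of independent rational invariants of degrees $1,\dots,5$ are $0,0,1,4,17$ \cite{BHLR}.

The relation of arrow diagrams to Lie bialgebras is due to Polyak \cite{P}, and the use of the Etingof--Kazhdan twist on such diagrams to Haviv \cite{H}. For quantum invariants of virtual tangles and their dependence on rotation, see \cite{ROT,BR}. The algebraic results that we use without proof are stated in Sections 2.1 and 3.

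\stm{Remark}As in \cite{KR}, we suppress summation signs and write a Yang--Baxter element as $R=e\otimes e'$. A second copy is written $f\otimes f'$. Our products are read as compositions, so that in $xy$ the strand meets $y$ first and then $x$.
\vspace{3mm}

Section 2 sets up arrow diagrams and a normal form for the acyclic ones. Section 3 introduces the universal Yang--Baxter element and computes its curl. Section 4 maps arrow diagrams to virtual tangles so that this element becomes a crossing. Section 5 carries out the bead slide on closed loops and proves the Theorem. Section 6 applies it to matrix models and discusses torsion.

\section{Arrow Diagrams}

A {\em skeleton} is a compact oriented one-manifold with labelled components. Its intervals are called {\em strands}. An {\em arrow diagram} is a skeleton with finitely many unsigned arrows, and its {\em degree} is the number of arrows. The heads and tails of the arrows are our beads. We work with formal series of arrow diagrams with rational coefficients.

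Diagrams can be juxtaposed, and the end of a strand can be glued to the beginning of a strand. In particular, the series on $n$ strands form an algebra under stacking. Subscripts indicate the strands on which a series is placed. There are three further operations on a strand.
\begin{itemize}
\item $\Delta$ doubles the strand and sums over the ways of distributing its beads between the two copies. We write, for example, $x_{12,3}=(\Delta\otimes 1)x$.
\item $\epsilon$ erases the strand if it has no beads, and gives zero otherwise.
\item $S$ reverses the order of the beads and multiplies by $-1$ for each bead.
\end{itemize}
These obey the usual Hopf algebra identities, each bead being primitive.

Let $r=r_{12}$ be a single arrow from strand $1$ to strand $2$. A {\em site} in a diagram is a short arc of the skeleton without beads. The {\em six term relation} is
\begin{equation}\label{6T}
[r_{ij},r_{ik}]+[r_{ij},r_{jk}]+[r_{ik},r_{jk}]=0,
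\end{equation}
where $i,j,k$ are any three disjoint sites in any diagram. Let $A(\Sigma)$ be the space of series on the skeleton $\Sigma$ modulo this relation. We write $A_n$ when $\Sigma$ consists of $n$ strands. All of the above operations respect (\ref{6T}).

A {\em chord} is the sum $t=r_{12}+r_{21}$. Adding two instances of (\ref{6T}) gives each of
\begin{equation}\label{inv}
[t_{ij},r_{ik}+r_{jk}]=0,\qquad [t_{ij},r_{ki}+r_{kj}]=0.
\end{equation}

There are two diagrams of degree one on a single strand. Let $\kappa$ be the one whose tail comes first, and let $\kappa'=S\kappa$ be the other.

\subsection{Acyclic Diagrams}

A diagram on strands is {\em acyclic} if no closed path follows the directions of its strands and arrows. Equivalently, its beads admit a total order that is compatible with the strands and puts each tail before its head. A diagram is {\em normal} if on each strand all tails precede all heads. Normal diagrams are acyclic.

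Let $N_n$ be the completed algebra of endomorphisms of $V_1\otimes\dots\otimes V_n$ in the colored PROP generated by a Lie bialgebra and $n$ Drinfeld--Yetter modules $V_i$ over it. An acyclic diagram defines an element of $N_n$, a tail being read as a coaction and a head as an action. This is compatible with stacking, $\Delta$ and $\epsilon$. We quote the following result (\cite[Section 1.3]{E} and \cite[Section 5]{AT}).

\stm{Basis Theorem}{\em The normal diagrams of degree $d$ form a basis of the degree $d$ part of $N_n$.}
\vspace{3mm}

Suppose that, in an acyclic diagram, the head of an arrow $\alpha$ is directly followed on its strand by the tail of an arrow $\beta$. Let $j$ be the site of these two beads, $i$ the site of the tail of $\alpha$, and $k$ the site of the head of $\beta$. Relation (\ref{6T}) expresses the diagram through five others. In one, the two beads are exchanged. In two, the tail of $\beta$ has moved next to the tail of $\alpha$. In the last two, the head of $\alpha$ has moved next to the head of $\beta$. We call this a {\em reduction}.

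A reduction moves tails only backward and heads only forward in a compatible order, so its terms are acyclic. It is also an identity in $N_n$. It is the Drinfeld--Yetter compatibility axiom at $j$, with the cobracket term rewritten by the comodule axiom at $i$ and the bracket term rewritten by the module axiom at $k$.

\stm{Normal Form Lemma}{\em Let $x$ and $y$ be series of acyclic diagrams that are equal in $N_n$. Then they are equal in $A_n$. They also give equal elements of $N_m$ when they are glued into a larger diagram on $m$ strands, provided that all the resulting diagrams are acyclic.}

\stm{Proof}For an acyclic diagram, choose a compatible order with the least number of pairs consisting of a head and a later tail. If this number is zero, the diagram is normal. Otherwise some head is immediately followed in the order by a tail. These lie on the same strand, since otherwise we could exchange them in the order. Thus a reduction applies, and each of its five terms has fewer such pairs.

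Hence reductions bring $x$ and $y$ to series of normal diagrams. These series coincide by the Basis Theorem. The same reductions are valid in $A_n$, and they can be made inside any larger acyclic diagram. //

\stm{Remark}We shall use two evident properties of reductions. First, suppose that no arrow enters a given set of strands from the remaining strands. Then this stays true after a reduction. Second, a strand that carries only tails keeps these tails and acquires no heads. The same holds with heads and tails interchanged.

\stm{Lemma}{\em The sum $\kappa_1+\dots+\kappa_n$ is central in $N_n$.}

\stm{Proof}The commutator of this sum with a diagram is a sum over its beads, each term being the commutator of $\kappa$ with that bead. Fix an arrow of the diagram. Let $\Xi$ be the result of replacing it by two arrows whose heads and tails come in opposite orders, minus the result of replacing it by two arrows whose heads and tails come in the same order.

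At the head of the arrow, apply (\ref{6T}) with $r_{jk}$ as $\kappa$. The commutator is $[r_{ij},r_{ik}]=\Xi$. At the tail, apply it with $r_{ij}$ as $\kappa$. The commutator is $-[r_{ik},r_{jk}]=-\Xi$. Both steps are reductions, and the two terms cancel. //

\section{The Quantum Algebra of Arrow Diagrams}

Fix a rational Drinfeld associator $\Phi=\Phi(t_{12},t_{23})$ \cite{DR}. It is a series in two noncommuting variables which satisfies the pentagon and hexagon equations, and which becomes $1$ when the variables commute. The next result is due to Etingof and Kazhdan \cite{EK}. For this universal form of it see \cite{E,AT2}.

\stm{Twist Theorem}{\em There is an element $J=1+\frac12 r+\cdots$ of $N_2$ such that $(\epsilon\otimes1)J=(1\otimes\epsilon)J=1$ and}
\begin{equation}\label{twist}
\Phi\,J_{12,3}\,J_{12}=J_{1,23}\,J_{23}\quad\mbox{\em in }N_3.
\end{equation}

\noindent Some sources use $J^{-1}$ or $J_{21}$ in place of $J$. Since $\Phi_{321}=\Phi^{-1}$, passing to $J_{21}$ preserves (\ref{twist}). Put
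$$R=J_{21}^{-1}\exp(t/2)\,J=1+r+\cdots .$$
By Drinfeld's twisting construction \cite{DR}, the hexagon equations for $\Phi$ become the following equations in $N_3$:
\begin{equation}\label{hex}
J_{12}R_{13}R_{23}=R_{12,3}J_{12},\qquad J_{23}R_{13}R_{12}=R_{1,23}J_{23}.
\end{equation}
They imply the Yang--Baxter equation
\begin{equation}\label{YB}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}
We always write $J$ and $R$ as series of normal diagrams. By the Normal Form Lemma, all of these equations hold in $A_3$ as well.

\stm{Direction Lemma}{\em No diagram in $R$ has an arrow from strand $2$ to strand $1$.}

\stm{Proof}Suppose otherwise. Let $d\ge2$ be the lowest degree in which such diagrams occur, and let $Y\ne0$ be their total contribution in that degree.

In the first equation of (\ref{hex}), take the normal diagrams of degree $d$ that have an arrow from strand $3$ to strand $1$ or $2$. Products of terms of lower degree contribute none, by the Remark in Section 2.1. Hence
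$$Y_{12,3}=Y_{13}+Y_{23}.$$
Every diagram in $Y$ has a head on its first strand. If it also had a tail there, it would contribute to $Y_{12,3}$ the term with all these tails on strand $1$ and all these heads on strand $2$. That term determines the diagram and does not occur on the right. So $Y$ has only heads on its first strand. In the same way, the second equation of (\ref{hex}) shows that $Y$ has only tails on its second strand.

Now take the part of (\ref{YB}) of degree $d+1$. Select the normal diagrams that have only heads on strand $1$, and a single head and nothing else on strand $2$. They have arrows leaving strand $3$, so they can come only from
$$[r_{12},Y_{13}]+[r_{12},Y_{23}]+[r_{13},Y_{23}]+[Y_{12},r_{13}]+[Y_{12},r_{23}]+[Y_{13},r_{23}].$$
In each of the last five commutators, strand $1$ or strand $2$ carries tails and no heads. These contribute nothing.

In the first commutator, move the tail of $r_{12}$ past the heads on strand $1$, one at a time, using
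$$[r_{12},r_{31}]=[r_{31},r_{32}]+[r_{32},r_{12}].$$
The terms of the second kind have two heads and no tails on strand $2$, so they contribute nothing. The terms of the first kind add up to $Y_{13}r_{32}-r_{32}Y_{13}$. This difference must therefore vanish. But it consists of normal diagrams, and the tail of $r_{32}$ is first on strand $3$ in one summand and last in the other. By the Basis Theorem $Y=0$, a contradiction. //

\subsection{The Curl}

We first construct an antipode. Let $Q\in A_1$ be the result of applying $x\otimes y\mapsto S(x)y$ to $J$, and put
$$T(x)=Q^{-1}S(x)Q.$$
Then $T$ reverses products. Apply $x\otimes y\mapsto S(x)y$ to strands $1,2$ in the first equation of (\ref{hex}), and to strands $2,3$ in the second. Since $\epsilon$ on either strand takes $R$ to $1$, we obtain
$$T(e)f\otimes e'f'=1,\qquad ef\otimes T(f')e'=1.$$
The first equation says that $(T\otimes1)R=R^{-1}$. Applying $T\otimes1$ to the second gives $[(T\otimes T)R]\,[(T\otimes1)R]=1$. Therefore
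\begin{equation}\label{TT}
(T\otimes T)R=R\quad\mbox{in }A_2.
\end{equation}
These are the equations of a quantum algebra, and so, by Section 6 of \cite{KR}, of an oriented quantum algebra with $D=1$ and $U=T^{-2}$. The next proposition finds the beads that must be placed on a flat curl in order to undo a kink.

\stm{Curl Proposition}{\em Let $w=\exp(-\kappa)$ and $w'=Q^{-1}\exp(-\kappa')Q$. Then in $A_1$}
$$e'we=1\qquad\mbox{\em and}\qquad ew'e'=1.$$

\stm{Proof}Put $z=e'we$. By the Direction Lemma, $z$ is a series of acyclic diagrams. We shall prove that $z=1$ in $N_1$ by doubling it.

For a series $x$ on four strands, let $m(x)$ be the result of gluing the end of strand $1$ to the beginning of strand $3$, and the end of strand $2$ to the beginning of strand $4$. For $y$ on two strands we have
$$m(xy_{12})=m(x)y,\qquad m(y_{34}x)=y\,m(x),\qquad m(y_{12}x)=m(xy_{34}).$$
Below, $m$ is applied only to acyclic diagrams with no arrow from $\{3,4\}$ to $\{1,2\}$. The results are acyclic, so the Normal Form Lemma lets us compute in $N_2$.

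Let $M=R_{21}R=J^{-1}\exp(t)J$. We have $\Delta\kappa=\kappa_1+\kappa_2+t$, and $\kappa_1+\kappa_2$ is central. Hence
$$J^{-1}\Delta(w)J=w_1w_2M^{-1}.$$
By (\ref{hex}),
$$C:=J_{12}^{-1}J_{34}^{-1}R_{12,34}J_{12}J_{34}=R_{14}R_{13}R_{24}R_{23}.$$
Since $t$ is a morphism of Drinfeld--Yetter modules, $t_{12}$ commutes with $R_{12,34}$. Thus $M_{12}$ commutes with $C$. Starting from $\Delta z=m(\Delta(w)_{12}R_{12,34})$, the three rules for $m$ give
$$J^{-1}\Delta(z)J=m(w_1w_2M_{12}^{-1}C)=m(w_1w_2C)\,M^{-1}.$$
Glue strand $2$ to strand $4$ first. The factors $R_{24}$ and $w_2$ then form a copy of $z$. If $m'$ denotes the remaining gluing of strand $1$ to strand $3$, we get
\begin{equation}\label{dz}
J^{-1}\Delta(z)J=m'(w_1R_{12}R_{13}z_2R_{23})\,M^{-1}.
\end{equation}
With $z_2$ omitted, the Yang--Baxter equation gives
$$m'(w_1R_{12}R_{13}R_{23})=m'(w_1R_{23}R_{13}R_{12})=R_{21}z_1R.$$
Here no arrow enters strand $1$ from another strand, so again all diagrams are acyclic.

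Suppose that $z\ne1$, and let $g$ be the nonzero term of lowest positive degree in the normal form of $z$. In that degree, (\ref{dz}) reads
$$\Delta g=g_1+g_2.$$
Each diagram in $g$ contributes to $\Delta g$ the term with all its tails on strand $1$ and all its heads on strand $2$. These terms are distinct normal diagrams, and none occurs in $g_1+g_2$. So $g=0$, a contradiction.

Thus $e'we=1$ in $N_1$, and hence in $A_1$. Apply $T$ and use (\ref{TT}). The result is $eT(w)e'=1$, and $T(w)=w'$. //

\stm{Remark}This is a diagram version of Drinfeld's formula expressing his element $u$ through the Casimir element and the Weyl vector \cite{DR2}. For related statements about universal quantizations see \cite{E2,H}. We have given a proof because we need the formula as a consequence of the six term relation alone.

\section{The Algebra of Virtual Tangles}

Gauss diagrams and their Reidemeister moves make sense on any skeleton $\Sigma$. Take the rational vector space spanned by their equivalence classes. Filter it by letting the $k$-th subspace be spanned by the sums $\sum_{Y\subset X}(-1)^{|Y|}(L-Y)$ with $|X|\ge k$. Let $B(\Sigma)$ be the inverse limit of the quotients by these subspaces, and write $B_n$ in the case of $n$ strands.

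A rational invariant of degree at most $n$ defines a linear functional on $B(\Sigma)$ which vanishes in filtration $n+1$. Juxtaposition adds filtrations, and gluing preserves them. An element of $B(\Sigma)$ that has filtration at least $k$ for every $k$ is zero.

Let $\rho\in B_2$ be the Gauss diagram with one positive arrow from strand $1$ to strand $2$. Then $\rho-1$ has filtration at least $1$. By the second Reidemeister move, $\rho^{-1}$ is the negative arrow. By the third, $\rho$ satisfies (\ref{YB}). By the first, gluing the two strands of $\rho$ in either order gives $1$.

Let $s\in B_2$ have positive filtration. Replacing each arrow by a copy of $s$ defines a map $\psi_s$ from series of arrow diagrams on $\Sigma$ to $B(\Sigma)$. This map commutes with juxtaposition and gluing, and it sends degree $k$ into filtration $k$.

\stm{Proposition}{\em There is an $s$ for which $\psi=\psi_s$ respects the six term relation and satisfies}
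$$\psi(R)=\rho,\qquad \psi(\kappa)=\psi(\kappa')=0.$$

\stm{Proof}Write $R=1+r+R_{\ge2}$. The equation $\psi_s(R)=\rho$ is
$$s=\rho-1-\psi_s(R_{\ge2}).$$
Changing $s$ in filtration $k$ changes the right side in filtration $k+1$. So iteration converges to a solution $s$.

Let $c=[s_{12},s_{13}]+[s_{12},s_{23}]+[s_{13},s_{23}]\in B_3$. Consider the difference of the two sides of (\ref{YB}) as a series of diagrams, before any relation is imposed. It begins in degree $2$ with the left side of (\ref{6T}). Since it vanishes in $A_3$, each higher term is a linear combination of six term relations with at least one additional arrow. Now apply $\psi$. The result is zero, because $\rho$ satisfies (\ref{YB}). Hence, if $c$ has filtration at least $k$, then it has filtration at least $k+1$. So $c=0$, and $\psi$ is defined on every $A(\Sigma)$.

Write $\psi(w)=1+y$, and suppose that $y$ has filtration at least $k\ge1$. By the first Reidemeister move, $\psi(e'e)=1$. Since $\rho-1$ has positive filtration, the Curl Proposition gives
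$$1=\psi(e'we)\equiv1+y$$
modulo filtration $k+1$. Hence $y=0$. Taking the logarithm, $\psi(\kappa)=0$. The other kink gives $\psi(w')=1$ in the same way, and so $\psi(\kappa')=0$. //

\section{Classical Links}

Let $L$ be a classical link on a skeleton $\Sigma$ of circles. Present it as the closure of a braid $\beta$ on $n$ strands. We first show that its beads can be rewritten using chords alone.

We work in the semidirect product of $A_n$ with the symmetric group, and let $P_i$ exchange positions $i$ and $i+1$. Let $\beta_R$ be the result of substituting $P_iR_{i,i+1}$ for the generator $\sigma_i$ in $\beta$. Closing the strands gives an element ${\rm cl}(\beta_R)$ of $A(\Sigma)$. Since $\psi(R^{\pm1})=\rho^{\pm1}$, we have
$$\psi({\rm cl}(\beta_R))=L\quad\mbox{in }B(\Sigma).$$

Put
$$J^{(k)}=J_{1\dots k,\,k+1},\qquad F=J^{(n-1)}\cdots J^{(2)}J^{(1)}.$$
Let $I$ denote the block of strands $1,\dots,i-1$, and put
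$$\Phi_i=\Phi_{I,\,i,\,i+1},\qquad c_i=P_i\exp(t_{i,i+1}/2).$$
When $I$ is empty, the factors involving it are $1$, as is $J^{(0)}$. Doubling (\ref{twist}) repeatedly on its first strand gives
$$J^{(i)}J^{(i-1)}=\Phi_i^{-1}\,J_{I,\,\{i,i+1\}}\,J_{i,i+1}.$$
The definition of $R$ gives $J_{i,i+1}P_iR_{i,i+1}=c_iJ_{i,i+1}$. The factors $J^{(k)}$ with $k<i-1$ involve only strands in $I$. By (\ref{inv}), $c_i$ commutes with $J_{I,\{i,i+1\}}$, and both $c_i$ and $\Phi_i$ commute with $J^{(k)}$ for $k>i$. It follows that
$$F\,P_iR_{i,i+1}\,F^{-1}=\Phi_i^{-1}c_i\Phi_i .$$

Thus $\beta_R=F^{-1}\beta_\Phi F$, where $\beta_\Phi$ is the result of substituting $\Phi_i^{-1}c_i\Phi_i$ for $\sigma_i$. In the closure, the beads of $F^{-1}$ slide around the closing arcs and cancel those of $F$. Therefore
\begin{equation}\label{chords}
L=\psi({\rm cl}(\beta_\Phi)),
\end{equation}
and ${\rm cl}(\beta_\Phi)$ is a series of diagrams made of chords.

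\subsection{Bead Sliding}

Let $\bar A(\Sigma)$ be the quotient of $A(\Sigma)$ in which a diagram is zero if it contains an arrow with adjacent ends. By the Proposition of Section 4, $\psi$ factors through $\bar A(\Sigma)$.

\stm{Sliding Lemma}{\em Let $\Sigma$ consist of circles. In $\bar A(\Sigma)$, a diagram made of chords is unchanged when adjacent ends of two different chords are exchanged.}

\stm{Proof}Fix a diagram $H$ made of chords, and three sites $1,2,3$ in it. All expressions in this proof are inserted in $H$ at these sites. We must show that $[t_{12},t_{23}]=0$.

Add to $H$ the arrow $r_{13}$, and a second arrow whose head is at site $2$. Slide the tail of the second arrow once around each circle. Whenever it passes a bead, record the diagram before the passage minus the diagram after it. On each circle the tail returns to its starting point, so the recorded differences add up to zero.

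The differences at the two ends of a chord of $H$ cancel, by (\ref{inv}). When the tail passes its own head, both diagrams are zero in $\bar A(\Sigma)$. Only the differences at the two ends of $r_{13}$ remain. Hence
$$[r_{13},r_{12}]+[r_{13},r_{32}]=0.$$
Comparing this with (\ref{6T}) for $(i,j,k)=(1,3,2)$, we find that
$$[r_{12},r_{32}]=0.$$

Reversing all arrows preserves chords and the relations of $\bar A(\Sigma)$. So also $[r_{21},r_{23}]=0$. The three sites were arbitrary, and thus both equations hold for every permutation of them. Relation (\ref{6T}) now gives
$$[r_{12},r_{23}]=-[r_{12},r_{13}]-[r_{13},r_{23}]=0,$$
and likewise $[r_{21},r_{32}]=0$. The sum of the four commutators is $[t_{12},t_{23}]$. //

\stm{Proof of the Theorem}By the Sliding Lemma, the class in $\bar A(\Sigma)$ of a diagram made of chords depends only on the number of chords joining each pair of circles. A chord with both ends on one circle can have its ends made adjacent, and then the diagram is zero. So these classes can be written as monomials in commuting symbols $t^{ab}$, one for each pair $a<b$ of components.

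The associator is $1$ on commuting variables. Hence the factors $\Phi_i^{\pm1}$ disappear from the class of ${\rm cl}(\beta_\Phi)$. A crossing of sign $\pm$ between components $a<b$ leaves the factor $\exp(\pm t^{ab}/2)$, and a self-crossing leaves $1$. The sum of the signs of the crossings between $a$ and $b$ is twice their linking number $\ell_{ab}$. Thus (\ref{chords}) becomes
\begin{equation}\label{main}
L=\psi\Big(\exp\sum_{a<b}\ell_{ab}\,t^{ab}\Big)\quad\mbox{in }B(\Sigma).
\end{equation}
The right side depends only on the linking numbers. This proves the Theorem for rational invariants. A torsion-free abelian group embeds in a rational vector space, whose points are separated by linear functionals. The general case follows. //

\stm{Corollary}{\em A rational invariant of classical links with a given number of components extends to an invariant of virtual links of degree at most $n$ if and only if it is a polynomial of degree at most $n$ in the linking numbers.}

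\stm{Proof}An invariant of degree at most $n$ sees only the terms of degree at most $n$ in (\ref{main}). Conversely, the signed number $\ell_{a/b}$ of arrows from component $a$ to component $b$ is an invariant of degree one which extends $\ell_{ab}$, and degrees are subadditive under products. //

\stm{Remark}For the standard $r$-matrix of a simple Lie algebra, $\kappa'-\kappa$ is a nonzero multiple of the Weyl vector. The formula of Freudenthal and de Vries expresses the norm of the Lie bracket through the norm of that vector. The Sliding Lemma may be regarded as a relative of this formula. When the vector is set to zero, brackets vanish in closed diagrams.

\section{Matrix Models and Torsion}

A matrix model in the sense of \cite{KR} assigns matrices to crossings, cups and caps. Consider a model whose cups and caps are identity matrices, so that $U=D=1$. Let $k$ be a commutative ring without additive torsion, and let the Yang--Baxter matrix $Z\in (M_d(k)\otimes M_d(k))[[h]]$ be congruent to $1$ modulo $h$. The model can be evaluated on any Gauss diagram. One places $Z^{\pm1}$ on each arrow according to its sign, multiplies the matrices around each circle, and takes traces.

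\stm{Corollary}{\em If this evaluation is invariant under the Reidemeister moves of Gauss diagrams, then its value on every classical knot is $d$.}

\stm{Proof}An alternating sum over $n+1$ arrows contains $n+1$ factors $Z^{\pm1}-1$, so it is divisible by $h^{n+1}$. Thus the coefficient of $h^n$ has finite type, and the Theorem applies. The value on the unknot is $d$. //
\vspace{3mm}

In particular, no such model of any size gives the Jones polynomial on classical knots.

We turn to invariants whose values may have torsion. The universal invariant of virtual knots of degree at most $n$ takes values in a finitely generated abelian group $\mathcal P_n$, the truncated Polyak algebra \cite{GPV}.

\stm{Corollary}{\em The difference of any two classical knots is a torsion element of $\mathcal P_n$. Hence a finite type invariant of virtual knots, with values in any abelian group, takes only finitely many values on classical knots.}

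\stm{Proof}Apply the Theorem to the quotient of $\mathcal P_n$ by its torsion subgroup. This subgroup is finite. //

\stm{Remark}For links, torsion does carry more information. Choose base points on a Gauss diagram with three components. The Milnor number $\mu=\mu(123)$ is then a signed count of pairs of arrows. Its residue modulo the greatest common divisor of the six numbers $\ell_{a/b}$ is an invariant of the virtual link \cite{MWY}. For a prime $p$, the expression
$$\mu\prod_{a\ne b}\big(1-\ell_{a/b}^{\,p-1}\big)\ \in\ \Z/p$$
vanishes unless $p$ divides all six numbers, and in that case it equals $\mu$. So it is an invariant of virtual links, of degree at most $6(p-1)+2$. It is $\pm1$ on the Borromean rings and $0$ on the unlink. By the Theorem, no integer invariant of finite type separates these two links.

\end{document}
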